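\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\def\ga{\gamma}
\def\si{\sigma}
\def\om{\omega}
\def\Dl{\Delta}
\def\sh{\mathsf{h}}
\def\SS{\mathsf{S}}
\def\CU{\mathcal{U}}
\def\CG{\mathcal{G}}
\def\CW{\mathcal{W}}
\def\CC{\mathcal{C}}
\def\gs{|0\rangle\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{\bf The ground state-vector of the $XY$ Heisenberg chain and finite nests of lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The ground state-vector of the periodic spin-$\frac12$ $XY$ chain of $M$ sites is represented exactly by $\lfloor M/4\rfloor$ layers of nearest-neighbour operators with non-negative entries, acting on a product of dimers. The entries are given in closed form by the staircase Schur functions of the one-particle energies, and the norm is a double product. The number of layers cannot be reduced, even if arbitrary two-site operators are allowed. All components of the ground state and all equal-time correlation functions thus become finite sums, with positive weights, over nests of self-avoiding lattice paths.
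\end{abstract}

\section{Introduction}
\label{sec1}

Quantum spin chains solvable by free fermions are a rich source of exact enumeration formulas. The state-vectors of the $XX$ chain are expressed through the Schur functions, and its correlation functions count boxed plane partitions and nests of self-avoiding lattice paths, the \textit{watermelons} \cite{bm15,bm17}. The anisotropic $XY$ chain \cite{lsm} does not conserve the number of particles, and its combinatorics is less developed. Bogoliubov and Malyshev \cite{bm18} derived its ground state-vector from the Gauss decomposition, and proposed this as the first step towards a description by lattice paths. Their expression is an exponential of pair creation operators in momentum space. Its components in a spin basis are Pfaffians (see \cite{rsk} for arbitrary Pauli bases), that is, sums with alternating signs.

Positive representations are provided by commuting transfer matrices \cite{suth,suz}, but on a lattice of infinite height. The exact matrix product state of \cite{rams} is of this kind. Finite products of non-unitary layers were optimized numerically for the Ising chain in \cite{beach} and for the $XX$ chain in \cite{ssy}. It was also observed in \cite{ssy} that $M/2$ unitary layers reach the ground state of the $XX$ ring of $M$ sites, and the analogous statement for the Ising ring has recently been proved in \cite{jiang}. Unitary layers, however, have complex entries. Finite networks with positive weights are known in the theory of total positivity \cite{post,gp}, which applies to the $XX$ chain and to a single Ising chain. Their weights are explicit at the critical point \cite{gal}. To our knowledge, no finite representation with positive weights has been found for the spin components of the anisotropic chain.

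In the present paper such a representation is constructed for the model of \cite{bm18}, at every even length $M$ and every anisotropy $0\le\ga<1$. The main result, Proposition~\ref{main}, expresses the normalized ground state by $\lfloor M/4\rfloor$ layers of two-site operators. This is half of the unitary depth mentioned above, and we prove that it is the exact minimum. All weights are given in closed form. The key point is their positivity: the $XY$ chain splits into two Ising chains, and positivity requires an inequality between the couplings of these two chains in every layer. The couplings and the inequality both follow from one bilinear identity for the staircase Schur functions. As a consequence we obtain the interpretation of the equal-time correlation functions by watermelons that was anticipated in \cite{bm18}.

Section~\ref{sec2} recalls the fermion representation of the model. The weights are introduced in Section~\ref{sec3}. Section~\ref{sec4} contains the formula for the ground state and the proof that its depth is minimal. The lattice paths are described in Section~\ref{sec5}, and Section~\ref{sec6} sums up.

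\section{Outline of the model}
\label{sec2}

We consider the Hamiltonian
\begin{equation}
\label{ham}
H=-\frac14\sum_{n=1}^M\bigl((1+\ga)X_n+(1-\ga)Y_n\bigr),\qquad
X_n\equiv\si^x_n\si^x_{n+1},\quad Y_n\equiv\si^y_n\si^y_{n+1},
\end{equation}
on a ring with an even number $M\ge4$ of sites, and assume that $0\le\ga<1$. The other values of $\ga$ require no separate treatment: a rotation about the $z$-axis changes the sign of $\ga$, the reversal of the spins on even sites turns $H(\ga)$ into $\ga H(1/\ga)$, and $\ga=1$ is the classical Ising chain. The pair of sites $(n,n+1)$ is called the \textit{bond} $n$. The notation $n\equiv k$ means that the integers $n$ and $k$ have the same parity.

Let $|0\rangle$ be the state with all spins up. The spins down are called particles, and $\mathcal N$ is their number. The Jordan--Wigner fermions are defined by $\si^-_n=c^\dagger_n\prod_{j<n}(1-2c^\dagger_jc_j)$. On the subspace $(-1)^{\mathcal N}=s$, where $s=\pm$, one has
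\begin{equation}
\label{jw}
X_n=(c^\dagger_n-c_n)(c^\dagger_{n+1}+c_{n+1}),\quad
Y_n=-(c^\dagger_n+c_n)(c^\dagger_{n+1}-c_{n+1}),\quad c_{M+1}=-s\,c_1 .
\end{equation}
Once $s$ is fixed, we regard (\ref{jw}) as operators on the whole Fock space. Then (\ref{ham}) becomes a quadratic Hamiltonian $H^s$, which is diagonalized as follows \cite{lsm,bm18}:
\begin{equation}
\label{diag}
H^s=\sum_{q\in\SS^s}E_q\Bigl(A^\dagger_qA_q-\frac12\Bigr),\qquad
E_q=\sqrt{\cos^2q+\ga^2\sin^2q},
\end{equation}
where $\SS^s=\{q\in(-\pi,\pi]:e^{iqM}=-s\}$. The vacuum of the fermions $A_q$ is written in \cite{bm18} as
\begin{equation}
\label{bcs}
\Bigl(\prod_{q}\cos^{1/2}\theta_q\Bigr)\exp\Bigl(\sum_{q}\frac{\tan\theta_q}{2}\,c^\dagger_qc^\dagger_{-q}\Bigr)|0\rangle,\qquad \tan2\theta_q=\ga\tan q .
\end{equation}
For $s=-$ the unpaired modes $q=0,\pi$ have to be left out of (\ref{bcs}), and the mode $q=0$ has to be filled.

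The lower of the two vacua corresponds to $s_0=(-1)^{M/2}$. Indeed, put $\phi=\frac\pi2-q$ and $\lambda=\frac{1-\ga}{1+\ga}$, so that $E_q=\frac{1+\ga}2|1-\lambda e^{2i\phi}|$. In the expansion $(1-\lambda z)^{1/2}=1-\sum_{j\ge1}d_jz^j$ the coefficients $d_j$ are positive and strictly decreasing, and $\sum_jd_j\le1$. Therefore
\[
E_q=\varepsilon_0+\sum_{j\ge1}\varepsilon_j\cos2j\phi,\qquad
\varepsilon_j=(1+\ga)\Bigl(\sum_{l\ge1}d_ld_{l+j}-d_j\Bigr)<0\quad(j\ge1).
\]
Since $e^{iM\phi}=-1$ on $\SS^{s_0}$ and $e^{iM\phi}=1$ on $\SS^{-s_0}$, we get
\begin{equation}
\label{parity}
\sum_{q\in\SS^{s_0}}E_q-\sum_{q\in\SS^{-s_0}}E_q=-2M\sum_{l=1,3,5,\ldots}\varepsilon_{lM/2}>0 .
\end{equation}
The set $\SS^{s_0}$ does not contain $\pm\frac\pi2$. Its points in the interval $(0,\frac\pi2)$ and their energies are
\begin{equation}
\label{nodes}
q_j=\frac\pi2-\frac{(2j-1)\pi}{M},\qquad \om_j\equiv E_{q_j},\qquad j=1,\ldots,L,\qquad L=\lfloor M/4\rfloor .
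\end{equation}
Thus $\ga<\om_j<1$, and every $E_q$ with $q\in\SS^{s_0}$ equals either one of the $\om_j$ or $1$.

Let us now recall the splitting of (\ref{ham}) into two commuting Ising chains \cite{perk}, which we label by $\eta=\pm$. We introduce
\[
\psi^\eta_n=c^\dagger_n+\eta(-1)^nc_n,\qquad U^\eta_n=\psi^\eta_n(\psi^\eta_{n+1})^\dagger,\qquad
\CU^\eta_k=\sum_{n\equiv k}U^\eta_n .
\]
By (\ref{jw}), $U^\eta_n=X_n$ if $\eta(-1)^n=-1$, and $U^\eta_n=Y_n$ otherwise. We identify $\mathbb R^M$ with the sequences obeying $f_{n+M}=-sf_n$, and put $\psi^\eta(f)=\sum_{n=1}^Mf_n\psi^\eta_n$. Let $(\Sigma f)_n=(-1)^nf_n$, and let $S_k$ exchange $f_n$ and $f_{n+1}$ for all $n\equiv k$. The matrices $S_k$ are symmetric involutions anti-commuting with $\Sigma$, so the projectors $P_k=\frac12(1+S_k)$ have rank $M/2$. The canonical anti-commutation relations give
\begin{gather}
\label{car}
\psi^\eta(f)^\dagger=\eta\,\psi^\eta(\Sigma f),\qquad
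\{\psi^\eta(f),\psi^{\eta'}(f')^\dagger\}=2\delta_{\eta\eta'}\,f\cdot f',\\
\label{comm}
[\,\CU^\eta_k,\psi^{\eta'}(f)]=2\delta_{\eta\eta'}\,\psi^\eta(S_kf).
\end{gather}
Define the following quantities, whose dependence on $\eta$ is usually not indicated:
\[
\ga_k=(-1)^k\eta\ga,\qquad J_k=\frac{1-\ga_k}{2},\qquad \sh=J_1S_1+J_2S_2 .
\]
Then $H^s=-\frac12\sum_\eta(J_1\CU^\eta_1+J_2\CU^\eta_2)$ and $[H^s,\psi^\eta(f)]=-\psi^\eta(\sh f)$. Moreover,
\begin{equation}
\label{hsq}
\sh^2=\ga^2+J_1J_2(S_1+S_2)^2,\qquad \bigl((S_1+S_2)f\bigr)_n=f_{n-1}+f_{n+1},
\end{equation}
so the eigenvalues of $\sh^2$ are $E_q^2$, $q\in\SS^s$. The spectrum of $\sh$ is symmetric because $\Sigma\sh=-\sh\Sigma$. Since $\sh$ is a proper convex combination of $S_1$ and $S_2$,
\begin{equation}
\label{one}
\sh f=\pm f\quad\Longrightarrow\quad S_1f=S_2f=\pm f .
\end{equation}

Suppose that all $E_q$ are positive. Let $V^\eta$ be the span of the eigenvectors of $\sh$ with positive eigenvalues, so that $\dim V^\eta=M/2$. The operators $\psi^\eta(f)$, $f\in V^\eta$, lower the energy and span the same space as the $A_q$. Hence the vacuum of $H^s$ is determined, up to a factor, by the equations
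\begin{equation}
\label{vac}
\psi^\eta(f)\,|\Phi\rangle=0,\qquad f\in V^\eta,\quad\eta=\pm .
\end{equation}

\section{The staircase Schur functions}
\label{sec3}

In this section $\om_1,\ldots,\om_L$ are independent variables, and $e_m$ are their elementary symmetric polynomials. The Schur function of the \textit{staircase} partition $(k,k-1,\ldots,1)$ is given by the dual Jacobi--Trudi formula \cite{mac}:
\begin{equation}
\label{jt}
\Dl_k\equiv s_{(k,k-1,\ldots,1)}(\om_1,\ldots,\om_L)=\det(e_{2i-j})_{1\le i,j\le k},\qquad \Dl_k\equiv1\quad(k\le0).
\end{equation}
The same function of the extended set $\om_1,\ldots,\om_L,x,y,\ldots$ is denoted by $\Dl_k(x,y,\ldots)$. Being a sum of monomials over tableaux, $\Dl_k$ is positive whenever all its variables are non-negative and at least $k$ of them are positive. The staircase function with $p-1$ rows in $p$ variables is the product of all their pairwise sums \cite{mac}. Consequently,
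\begin{equation}
\label{top}
\Dl_L(x)=\Dl_{L-1}\prod_{j=1}^L(x+\om_j).
\end{equation}

The following relation is of the Burchnall--Chaundy type (compare \cite{vw}). We give a proof of the form that we need.

\begin{proposition}
\label{bilinear}
For $k\ge1$ one has $\Dl_k(x,-x)=\Dl_k$ and
\begin{equation}
\label{bc}
\Dl_k(x)\Dl_{k-2}(y)-\Dl_k(y)\Dl_{k-2}(x)=(x-y)\,\Dl_{k-1}(x,y)\,\Dl_{k-1}.
\end{equation}
Both identities remain valid if the same variables are appended to all the functions.
\end{proposition}

\begin{proof}
Appending $x$ replaces $e_m$ by $e_m+xe_{m-1}$. Appending $x$ and $-x$ therefore replaces $e_m$ by $e_m-x^2e_{m-2}$. In (\ref{jt}) this subtracts from each row a multiple of the preceding one, which proves the first identity.

Equation (\ref{bc}) is obvious for $k=1$. For $k\ge2$ consider the rows of length $k+1$
\[
\mathbf r_i=(e_{2i-1},e_{2i-2},\ldots,e_{2i-k-1}),\quad
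\mathbf v(x)=((-x)^k,\ldots,-x,1),\quad \mathbf n=(1,0,\ldots,0),
\]
and put $[\mathbf a,\mathbf b]=\det(\mathbf r_1,\ldots,\mathbf r_{k-1},\mathbf a,\mathbf b)$. Adding to each of the first $k$ columns $x$ times the next one, we find
\[
[\mathbf r_k,\mathbf v(x)]=\Dl_k(x),\qquad [\mathbf v(y),\mathbf v(x)]=(x-y)\Dl_{k-1}(x,y).
\]
Expanding along the rows $\mathbf n$ and $\mathbf r_1=(e_1,1,0,\ldots,0)$, we find
\[
[\mathbf n,\mathbf r_k]=(-1)^{k-1}\Dl_{k-1},\qquad [\mathbf n,\mathbf v(x)]=(-1)^{k-1}\Dl_{k-2}(x).
\]
Thus (\ref{bc}) is the Pl\"ucker relation $[\mathbf a,\mathbf b][\mathbf c,\mathbf d]-[\mathbf a,\mathbf c][\mathbf b,\mathbf d]+[\mathbf a,\mathbf d][\mathbf b,\mathbf c]=0$ for the rows $\mathbf n$, $\mathbf r_k$, $\mathbf v(y)$, $\mathbf v(x)$. The last statement holds because the number of variables is arbitrary.
\end{proof}

We are now in a position to define the weights. Put $\rho_k(\cdots)=\Dl_k(\cdots)/\Dl_{k-2}(\cdots)$, and let $u_k,v_k\ge0$, $1\le k\le L$, be given by
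\begin{equation}
\label{uv}
\begin{aligned}
u_k^2&=\frac{\rho_k(-\ga)}{\rho_k(1)},&\qquad v_k^2&=\frac{\rho_k(\ga)}{\rho_k(1)},&\qquad&\text{if $L-k$ is even},\\[1mm]
u_k^2&=\frac{\rho_k}{\rho_k(1,\ga)},& v_k^2&=\frac{\rho_k}{\rho_k(1,-\ga)},&&\text{if $L-k$ is odd}.
\end{aligned}
\end{equation}
We distribute the weights between the two chains $\eta=\pm$ in the same way as the operators $X_n$ and $Y_n$. Namely, $r_k=u_k^2$ if $\eta(-1)^k=-1$, and $r_k=v_k^2$ otherwise. For each chain we also put $\xi=\ga_L$ and introduce the polynomials
\begin{equation}
\label{Q}
Q_k(x)=\frac{\Dl_k(x)}{\Dl_k(1)}\quad(L-k\text{ even}),\qquad
Q_k(x)=\frac{\Dl_k(\xi,x)}{\Dl_k(\xi,1)}\quad(L-k\text{ odd}).
\end{equation}
In particular, $Q_{-1}=Q_0=1$, while (\ref{top}) gives
\begin{equation}
\label{QL}
Q_L(x)=\prod_{j=1}^L\frac{x+\om_j}{1+\om_j}.
\end{equation}

\begin{proposition}
\label{weights}
Let $0\le\ga<1$ and $\om_1,\ldots,\om_L>\ga$. Then the weights \textup{(\ref{uv})} are well defined, and
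\begin{equation}
\label{ineq}
0<u_k\le v_k<1,\qquad 1\le k\le L,
\end{equation}
with $u_k<v_k$ if $\ga>0$. For both chains the polynomials \textup{(\ref{Q})} satisfy
\begin{equation}
\label{rec}
Q_k(x)=r_k\,Q_{k-2}(x)+(1-r_k)\,\frac{x+\ga_{k-1}}{1+\ga_{k-1}}\,Q_{k-1}(x),\qquad 1\le k\le L .
\end{equation}
If $\ga>0$, the value $\om_j=\ga$ is admissible too, and the only change is that $u_L=0$.
\end{proposition}

\begin{proof}
At $x=\ga$, $y=-\ga$, Proposition~\ref{bilinear} yields
\begin{equation}
\label{wr}
\Dl_k(\ga)\Dl_{k-2}(-\ga)-\Dl_k(-\ga)\Dl_{k-2}(\ga)=2\ga\,\Dl_{k-1}^2 .
\end{equation}
Since $\Dl_k(\ga)>0$ for $k\le L$, the ratio $\Dl_k(-\ga)/\Dl_k(\ga)$ does not decrease as $k$ runs through $L,L-2,L-4,\ldots$, and it strictly increases if $\ga>0$. By (\ref{top}), its first value is $\prod_j\frac{\om_j-\ga}{\om_j+\ga}$. Hence $\Dl_k(-\ga)>0$ for all $k\le L$ with $k\equiv L$. The only exception is $\Dl_L(-\ga)=0$ when some $\om_j=\ga$. Dividing (\ref{wr}) by $\Dl_{k-2}(\ga)\Dl_{k-2}(-\ga)$, we obtain $\rho_k(\ga)\ge\rho_k(-\ga)$ for these $k\ge1$, with strict inequality if $\ga>0$.

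Apply the same argument to the $L+1$ variables $\om_1,\ldots,\om_L,1$. It shows that $\Dl_k(1,-\ga)>0$ for $k<L$ with $L-k$ odd, and that $\rho_k(1,\ga)\ge\rho_k(1,-\ga)$ for these $k\ge1$, again strictly if $\ga>0$. This proves all the inequalities except $v_k<1$.

Let $L-k$ be even, so that $\ga_k=\xi$ and $r_k=\rho_k(\xi)/\rho_k(1)$. Put $y=\xi$ in (\ref{bc}) and divide by $\Dl_k(1)\Dl_{k-2}(\xi)$. The result is
\begin{equation}
\label{rec2}
Q_k(x)=r_kQ_{k-2}(x)+C_k\,(x+\ga_{k-1})\,Q_{k-1}(x),
\end{equation}
with $C_k=\Dl_{k-1}(\xi,1)\Dl_{k-1}/(\Dl_k(1)\Dl_{k-2}(\xi))>0$.

Let $L-k$ be odd, so that $\ga_k=-\xi$ and $r_k=\rho_k/\rho_k(1,\xi)$. Append $\xi$ to all the functions in (\ref{bc}) and put $y=-\xi$. After the pairs $\xi,-\xi$ are cancelled, we get
\[
\Dl_k(\xi,x)\Dl_{k-2}-\Dl_k\Dl_{k-2}(\xi,x)=(x+\xi)\Dl_{k-1}(x)\Dl_{k-1}(\xi).
\]
Division by $\Dl_k(\xi,1)\Dl_{k-2}$ gives (\ref{rec2}) with $C_k=\Dl_{k-1}(1)\Dl_{k-1}(\xi)/(\Dl_k(\xi,1)\Dl_{k-2})>0$.

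In both cases $x=1$ in (\ref{rec2}) gives $1-r_k=C_k(1+\ga_{k-1})>0$. This proves (\ref{rec}) and the inequality $v_k<1$.
\end{proof}

The determinants (\ref{jt}) are the Hurwitz determinants of the polynomial $\prod_j(x+\om_j)$. At $\ga=0$ the recurrence (\ref{rec}) is equivalent to its classical Routh scheme \cite{gant}. Continued fractions of this kind were used in \cite{idk} to replace a half-space by finitely many layers in elliptic boundary problems. Here two such fractions, with opposite signs of $\ga$, have to be compared term by term, and this is what (\ref{wr}) does.

\section{The ground state wave function}
\label{sec4}

The recurrence (\ref{rec}) converts a polynomial in $\sh$ into a product of nearest-neighbour matrices. Put $g_k=P_k+r_k(1-P_k)$.

\begin{proposition}
\label{factor}
Under the assumptions of Proposition~\ref{weights}, for both chains and $0\le k\le L$,
\begin{equation}
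\label{fact}
g_1g_2\cdots g_k\,P_{k+1}=Q_k(\sh)\,P_{k+1}.
\end{equation}
\end{proposition}

\begin{proof}
Denote the left-hand side by $T_k$ and put $T_{-1}=P_0$. Then (\ref{fact}) is true for $k=-1,0$. We have $g_k=r_k+(1-r_k)P_k$, $P_{k+1}=P_{k-1}$ and $g_{k-1}P_{k-1}=P_{k-1}$. Therefore
\[
T_k=r_kT_{k-2}+(1-r_k)\,T_{k-1}P_{k-1}.
\]
Further, $\sh P_{k-1}=J_{k-1}P_{k-1}+J_k(2P_k-1)P_{k-1}$, where $J_k-J_{k-1}=\ga_{k-1}$ and $2J_k=1+\ga_{k-1}$. Hence
\[
P_kP_{k-1}=\frac{\sh+\ga_{k-1}}{1+\ga_{k-1}}\,P_{k-1}.
\]
Substituting $T_{k-2}=Q_{k-2}(\sh)P_{k-1}$ and $T_{k-1}=Q_{k-1}(\sh)P_k$, and using (\ref{rec}), we complete the induction.
\end{proof}

Let us return to the spin chain. We introduce the two-site operators and their \textit{layers},
\begin{equation}
\label{gate}
\CG_n(u,v)=\frac{1+u+(1-u)X_n}{2}\cdot\frac{1+v+(1-v)Y_n}{2},\qquad
G_k=\prod_{n\equiv k}\CG_n(u_k,v_k),
\end{equation}
as well as the normalized product of dimers
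\[
|D\rangle=\prod_{n\equiv L+1}\frac{\si^-_n+\si^-_{n+1}}{\sqrt2}\,|0\rangle .
\]
The main result of the paper is the following.

\begin{proposition}
\label{main}
Let $M\ge4$ be even and $0\le\ga<1$. Let $L=\lfloor M/4\rfloor$ and $q_j$, $\om_j$ be given by \textup{(\ref{nodes})}, and let $u_k$, $v_k$ be given by \textup{(\ref{uv})}, so that $0<u_k\le v_k<1$. Then the normalized ground state of the Hamiltonian \textup{(\ref{ham})} is
\begin{equation}
\label{ground}
\gs=\CC^{-1}\,G_1G_2\cdots G_L\,|D\rangle,
\end{equation}
where
\begin{equation}
\label{norm}
\CC=\prod_{i=1}^L\frac{(1+\om_i)\cos q_i}{2\om_i}\ \prod_{i,j=1}^L\Bigl(\frac{\om_i+\om_j}{1+\om_j}\Bigr)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $|\Phi\rangle=G_1\cdots G_L|D\rangle$. The state $|D\rangle$ has $M/2$ particles, and the layers preserve the parity, so we may use (\ref{jw}) with $s=s_0$.

Since $X_n|D\rangle=Y_n|D\rangle=|D\rangle$ for $n\equiv L+1$, the state $|D\rangle$ belongs to the largest eigenvalue $M/2$ of both operators $\CU^\eta_{L+1}$. By (\ref{comm}), the operator $\psi^\eta(P_{L+1}f)$ raises this eigenvalue by $2$. It therefore annihilates $|D\rangle$. Define $a^\eta_k$ by $e^{-4a^\eta_k}=r_k$. Then $g_k=e^{2a^\eta_k(S_k-1)}$ and
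\begin{equation}
\label{conj}
G_k=\prod_{\eta=\pm}e^{a^\eta_k(\CU^\eta_k-M/2)},\qquad
G_k\,\psi^\eta(f)\,G_k^{-1}=e^{2a^\eta_k}\,\psi^\eta(g_kf).
\end{equation}
Hence $|\Phi\rangle$ is non-zero and is annihilated by $\psi^\eta(f)$ for all $f$ in the subspace
\[
W^\eta=\ran\,(g_1\cdots g_LP_{L+1})=\ran\,\bigl(Q_L(\sh)P_{L+1}\bigr).
\]
The first expression shows that $\dim W^\eta=M/2$.

Let $f$ be an eigenvector of $\sh$ with a negative eigenvalue. If the eigenvalue is $-\om_j$, then $Q_L(\sh)f=0$ by (\ref{QL}). Otherwise it is $-1$, and $P_{L+1}f=0$ by (\ref{one}). In both cases $P_{L+1}Q_L(\sh)f=0$, that is, $f$ is orthogonal to $W^\eta$. Thus $W^\eta=V^\eta$, and $|\Phi\rangle$ satisfies (\ref{vac}). So $|\Phi\rangle$ is the vacuum of $H^{s_0}$. It has the parity $s_0$, and by (\ref{parity}) it is the unique ground state of $H$.

It remains to find the norm. We first derive the case we need of the known determinantal formula for Gaussian states \cite{bb}. Let a state be annihilated by $\psi^\eta(W)$, where $W\subset\mathbb R^M$ has dimension $M/2$ and $\Pi$ is the orthogonal projector onto $W$. The annihilators anti-commute, so $\Sigma W=W^\perp$. Equations (\ref{car}) then give the normalized averages
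\[
\langle\psi^\eta(f)\,\psi^\eta(f')^\dagger\rangle=2f\cdot\Pi f',\qquad \langle\,\CU^\eta_k\rangle=\tr(S_k\Pi).
\]
Act on the state by $e^{a(\CU^\eta_k-M/2)}$. If the columns of a matrix $F$ form a basis of $W$, the new subspace has the basis $F_a=e^{2a(S_k-1)}F$, and we denote its projector by $\Pi_a$. The logarithmic derivative of the squared norm with respect to $a$ equals
\[
2\tr(S_k\Pi_a)-M=\frac12\,\frac{d}{da}\log\det(F_a^TF_a).
\]
Applying this to each factor in (\ref{conj}) and using (\ref{fact}), we obtain
\begin{equation}
\label{onishi}
\langle\Phi|\Phi\rangle^2=\prod_{\eta=\pm}\det\bigl(P\,Q_L(\sh)^2P\big|_{\ran P}\bigr),\qquad P\equiv P_{L+1}.
\end{equation}

A direct calculation gives $J_{L+1}(S_{L+1}\sh+\sh S_{L+1})=\sh^2+\ga_L$. Hence $\sh^2$ commutes with $P$, and $(1+\ga_L)P\sh P=(\sh^2+\ga_L)P$. The matrix $\Sigma$ commutes with $\sh^2$ and exchanges $\ran P$ with $\ker P$. So the eigenvalues of $\sh^2$ on $\ran P$ are $E_q^2$ with $q\in\SS^{s_0}$, $|q|<\frac\pi2$. On the eigenspace $\sh^2=E_q^2$ we have $Q_L(\sh)^2P=\frac12Q_L(E_q)^2(1+\sh/E_q)P$, by (\ref{QL}) and (\ref{one}). The eigenvalues of the matrix in (\ref{onishi}) are therefore
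\[
Q_L(E_q)^2\,\frac{(E_q+1)(E_q+\ga_L)}{2E_q(1+\ga_L)} .
\]
The two chains have $\ga_L=\pm\ga$, and $E_q^2-\ga^2=(1-\ga^2)\cos^2q$. Consequently,
\[
\langle\Phi|\Phi\rangle=\prod_{q\in\SS^{s_0},\ |q|<\pi/2}Q_L(E_q)^2\,\frac{(1+E_q)\cos q}{2E_q}.
\]
The point $q=0$, if present, contributes $1$, and the remaining points are $\pm q_i$. Thus $\langle\Phi|\Phi\rangle=\CC^2$.
\end{proof}

The choice of a polynomial in the energy variable that vanishes at the one-particle energies also underlies the unitary construction of \cite{jiang}.

The representation (\ref{ground}) may be viewed as a Gauss decomposition in the coordinate space. Indeed, decomposing the two $2\times2$ blocks of the operator (\ref{gate}), we find
\begin{equation}
\label{gauss}
\CG_n(u,v)=e^{\,t\,\si^-_n\si^-_{n+1}+\tau\,\si^+_n\si^-_{n+1}}\ \Lambda_n\ e^{\,t\,\si^+_n\si^+_{n+1}+\tau\,\si^-_n\si^+_{n+1}},\qquad
t=\frac{v-u}{v+u},\quad\tau=\frac{1-uv}{1+uv}.
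\end{equation}
Here $\Lambda_n$ is diagonal, with the entries $\frac{u+v}2$, $\frac{2uv}{u+v}$, $\frac{1+uv}2$, $\frac{2uv}{1+uv}$ on the states $\uparrow\uparrow$, $\downarrow\downarrow$, $\downarrow\uparrow$, $\uparrow\downarrow$, respectively. In contrast to (\ref{bcs}), every factor acts on two neighbouring spins and, owing to (\ref{ineq}), has non-negative entries.

The vacuum of the second Hamiltonian $H^{-s_0}$ is described by the same formulas (\ref{uv}), but with a free boundary instead of the dimers.

\begin{proposition}
\label{other}
Let $0<\ga<1$ and $L=\lceil M/4\rceil$. Let $\om_1,\ldots,\om_L$ be the energies $E_q$ with $q\in\SS^{-s_0}$, $0<q\le\frac\pi2$, and let $|B\rangle$ be the sum of all spin configurations of the parity $-s_0$. Then the lowest state of $H$ of this parity is proportional to $G_1\cdots G_L|B\rangle$. The weights \textup{(\ref{uv})} obey \textup{(\ref{ineq})}, except that $u_L=0$.
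\end{proposition}

\begin{proof}
Now $s=-s_0$, and exactly one of the $\om_j$ equals $\ga$. The statement on the weights is contained in Proposition~\ref{weights}. Since $X_n|B\rangle=|B\rangle$ for all $n$, the factors of $G_L$ that contain $X_n$ may be omitted, and the remaining operators are invertible.

For the chain with $\ga_L=\ga$, the operators $U^\eta_n$ with $n\equiv L+1$ are the $X_n$. So $|B\rangle$ is annihilated by $\psi^\eta(P_{L+1}f)$, and the proof of $W^\eta=V^\eta$ applies unchanged.

For the chain with $\ga_L=-\ga$, the state $|B\rangle$ is annihilated by $\psi^\eta(P_Lf)$, and only $L-1$ layers act. Thus $W^\eta=\ran(Q_{L-1}(\sh)P_L)$. The variable $\xi=-\ga$ cancels the energy $\ga$ in (\ref{Q}), so $Q_{L-1}(x)$ is proportional to $\prod_{\om_j\ne\ga}(x+\om_j)$. The only negative eigenvalues of $\sh$ that are not its roots are $-\ga$ and, possibly, $-1$. If $\sh f=-f$, then $P_Lf=0$ by (\ref{one}). If $\sh f=-\ga f$, then $S_1f=-S_2f$ by (\ref{hsq}). Hence $\sh f=\ga S_Lf$, and again $P_Lf=0$. We conclude as before that $W^\eta=V^\eta$, so (\ref{vac}) holds.
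\end{proof}

We return to $L=\lfloor M/4\rfloor$ and show that the depth in (\ref{ground}) is optimal. The competing operators need not be Gaussian, unitary, positive or translation invariant.

\begin{proposition}
\label{minimal}
Suppose that $\gs=O_1O_2\cdots O_d|\Xi\rangle$, where $O_k$ is a product of arbitrary two-site operators on the bonds $n\equiv k$, and $|\Xi\rangle$ is a product of arbitrary two-site vectors on the bonds $n\equiv d+1$. Then $d\ge\lfloor M/4\rfloor$. Moreover, the least size of matrices in a periodic matrix product representation of $\gs$ with two-site cells is $2^{\lfloor M/4\rfloor}$, and it is attained by non-negative matrices.
\end{proposition}

\begin{proof}
For each odd $n$, collect the factors of $O_k$ on the bonds $n+k-1$, $1\le k\le d$, and the factor of $|\Xi\rangle$ on the bond $n+d$. This diagonal slice carries the spins $n$, $n+1$ and is contracted with the next slice over $d$ spin indices. So the components of the state are traces of products of $2^d\times2^d$ matrices. In the case of (\ref{ground}) these matrices are non-negative and $d=L$. Any periodic matrix product of size $\chi$ has the Schmidt rank at most $\chi^2$ with respect to the block $I=\{1,\ldots,2L\}$. It is therefore enough to prove that the reduced density matrix of $\gs$ on $I$ has the full rank $4^L$.

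This density matrix is a product of $2L$ commuting factors $\nu_jb^\dagger_jb_j+(1-\nu_j)b_jb^\dagger_j$, where the canonical fermions $b_j$ are linear in $c_n$, $c^\dagger_n$, $n\in I$ \cite{pes}. If its rank is not full, then one of the $b_j$, $b^\dagger_j$ annihilates $\gs$. The linear operators annihilating $\gs$ are spanned by those in (\ref{vac}). Hence one of the spaces $V^\eta$ contains a vector $f\ne0$ supported in $I$, which vanishes at $M-2L\ge M/2$ sites.

We exclude this by the standard oscillation argument. Let $\sh$ act as a derivation on the exterior power $\bigwedge^{M/2}\mathbb R^M$. In the basis of ordered coordinate vectors its matrix is non-negative, because the sign $-s_0$ of the corner entries of $\sh$ cancels the reordering sign $(-1)^{M/2-1}$. The matrix is irreducible since $J_1,J_2>0$. Its top eigenvector is the exterior product of a basis of $V^\eta$. By the Perron--Frobenius theorem, all the $\frac M2\times\frac M2$ minors of this basis are non-zero. So a vector of $V^\eta$ that vanishes at $M/2$ sites is zero.
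\end{proof}

\section{The nests of paths and the correlation functions}
\label{sec5}

The operator $\CG_n(u,v)$ has eight possible transitions in the basis of spin configurations. They are shown, together with their matrix elements, in Figure~\ref{fig1}. These are the weights of a free-fermion eight-vertex model composed of two Ising models, as in \cite{mel}. The inequality $u\le v$ is precisely the condition that the last weight is non-negative.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \x in {0,2,5,7,10,12,15,17}{
  \fill[gray!15] (\x,0) rectangle (\x+1,1);
  \foreach \a in {0,1}{\foreach \b in {0,1}{\fill (\x+\a,\b) circle (2pt);}}}
\draw[very thick] (2,0)--(2,1) (3,0)--(3,1);
\draw[very thick] (5,0)--(5,1) (8,0)--(8,1);
\draw[very thick] (10,0)--(11,1) (13,0)--(12,1);
\draw[very thick] (15,1) to[out=-80,in=-100] (16,1);
\draw[very thick] (17,0) to[out=80,in=100] (18,0);
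\node at (1.5,-0.9) {$\frac12(u+v)$};
\node at (6.5,-0.9) {$\frac12(1+uv)$};
\node at (11.5,-0.9) {$\frac12(1-uv)$};
\node at (16.5,-0.9) {$\frac12(v-u)$};
\end{tikzpicture}
\caption{The steps of the paths on one bond, and their weights}
\label{fig1}
\end{figure}

Consider a cylinder with $L+1$ rows of $M$ sites, numbered $0,1,\ldots,L$ from the top. A \textit{nest} is a sequence of sets of occupied sites $\mu_0,\mu_1,\ldots,\mu_L$ with two properties:
\begin{enumerate}
\item the bottom set $\mu_L$ contains exactly one site of each bond $n\equiv L+1$;
\item on each bond $n\equiv k$, the sets $\mu_k$ and $\mu_{k-1}$ are related by one of the steps of Figure~\ref{fig1}.
\end{enumerate}
The steps join into self-avoiding paths, which may be created and annihilated in neighbouring pairs. The weight of a nest is the product of the weights of its steps, taken at $u=u_k$, $v=v_k$ between the rows $k$ and $k-1$. Let $\CW(\mu)$ be the total weight of the nests with $\mu_0=\mu$, and let $|\mu\rangle=\prod_{n\in\mu}\si^-_n|0\rangle$. Two nests with the same top row, one of them reflected, form a \textit{watermelon}.

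\begin{proposition}
\label{paths}
Under the assumptions of Proposition~\ref{main}, the total weight of the watermelons is
\begin{equation}
\label{total}
\mathcal Z\equiv\sum_\mu\CW(\mu)^2=2^{M/2}\prod_{i=1}^L\Bigl(\frac{(1+\om_i)\cos q_i}{2\om_i}\Bigr)^2\prod_{i,j=1}^L\Bigl(\frac{\om_i+\om_j}{1+\om_j}\Bigr)^4 .
\end{equation}
The components of the ground state are $\langle\mu\gs=\mathcal Z^{-1/2}\,\CW(\mu)$. For any sets of sites $A$ and $B$,
\begin{equation}
\label{corr}
\langle\langle0|\prod_{n\in A}\si^-_n\prod_{m\in B}\si^+_m\gs
=\frac1{\mathcal Z}\sum_{\mu:\ \mu\cap(A\cup B)=\emptyset}\CW(\mu\cup A)\,\CW(\mu\cup B).
\end{equation}
All the sums are finite, and all their terms are non-negative.
\end{proposition}

\begin{proof}
Inserting complete sets of spin configurations between the layers of (\ref{ground}), we obtain $\langle\mu|G_1\cdots G_L|D\rangle=2^{-M/4}\CW(\mu)$. The weights are non-negative by (\ref{ineq}). The normalization gives $\mathcal Z=2^{M/2}\CC^2$, which is (\ref{total}), and the formula for the components follows. The operator in (\ref{corr}) sends $|\mu\cup B\rangle$ to $|\mu\cup A\rangle$ if $\mu$ is disjoint from $A\cup B$, and it annihilates all other configurations.
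\end{proof}

The monomials in (\ref{corr}) span the algebra of all operators, so every equal-time correlation function is covered. For example, $\langle\langle0|\si^-_n\si^+_m\gs$ with $n\ne m$ enumerates the watermelons in which one path ends and another one starts in the middle row. The probability of a ferromagnetic string of spins up is the weighted fraction of the watermelons that avoid the corresponding sites of that row. At $\ga=0$ one has $u_k=v_k$. The pairs are then neither created nor annihilated, and the nests consist of $M/2$ vicious walkers, as for the $XX$ model \cite{bm15}.

As an illustration take $M=4$. Then $L=1$, $\om_1^2=\frac12(1+\ga^2)$, and
\[
u_1^2=\frac{\om_1-\ga}{\om_1+1},\qquad v_1^2=\frac{\om_1+\ga}{\om_1+1}.
\]
Each even set $\mu$ is the top row of two nests. Their sum, multiplied by $1+\om_1$, equals $\ga$ for the empty and the full set, $\om_1$ for two adjacent sites, and $1$ for two opposite sites. These are the components of the eigenvector of (\ref{ham}) with the energy $-2\om_1$, in agreement with (\ref{diag}).

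\section{Conclusion}
\label{sec6}

The ground state-vector of the $XY$ chain has been brought to the form (\ref{ground}), in which the momentum-space exponential (\ref{bcs}) is replaced by $\lfloor M/4\rfloor$ layers of the nearest-neighbour Gauss factors (\ref{gauss}). The weights (\ref{uv}) and the norm (\ref{norm}) are explicit, all the factors are non-negative, and the depth is the least possible. The equal-time correlation functions of the anisotropic chain are thereby expressed as the generating functions (\ref{corr}) of watermelons on a finite cylinder.

Our proof relies on the splitting into two Ising chains with equal spectra, which is destroyed by a transverse magnetic field. Whether a finite positive representation exists at all values of such a field remains an open question.

\begin{thebibliography}{99}

\bibitem{bm15} N.~M.~Bogoliubov, C.~Malyshev, \textit{Integrable models and combinatorics}, Russian Math. Surveys \textbf{70} (2015), 789--856.

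\bibitem{bm17} N.~Bogoliubov, C.~Malyshev, \textit{Correlation functions as nests of self-avoiding paths}, J. Math. Sci. \textbf{238} (2019), 779--792.

\bibitem{lsm} E.~Lieb, T.~Schultz, D.~Mattis, \textit{Two soluble models of an antiferromagnetic chain}, Ann. Phys. \textbf{16} (1961), 407--466.

\bibitem{bm18} N.~Bogoliubov, C.~Malyshev, \textit{The ground state-vector of the $XY$ Heisenberg chain and the Gauss decomposition}, J. Math. Sci. \textbf{242} (2019), 628--635; arXiv:1812.08813.

\bibitem{rsk} M.~A.~Rajabpour, M.~A.~Seifi Mirjafarlou, R.~Khasseh, \textit{Explicit Pfaffian formula for amplitudes of fermionic Gaussian pure states in arbitrary Pauli bases}, arXiv:2502.04857.

\bibitem{suth} B.~Sutherland, \textit{Two-dimensional hydrogen bonded crystals without the ice rule}, J. Math. Phys. \textbf{11} (1970), 3183--3186.

\bibitem{suz} M.~Suzuki, \textit{Relationship among exactly soluble models of critical phenomena.~I}, Prog. Theor. Phys. \textbf{46} (1971), 1337--1359.

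\bibitem{rams} M.~M.~Rams, V.~Zauner, M.~Bal, J.~Haegeman, F.~Verstraete, \textit{Truncating an exact matrix product state for the $XY$ model: transfer matrix and its renormalisation}, arXiv:1411.2607.

\bibitem{beach} M.~J.~S.~Beach, R.~G.~Melko, T.~Grover, T.~H.~Hsieh, \textit{Making Trotters sprint: a variational imaginary time ansatz for quantum many-body systems}, arXiv:1904.00019.

\bibitem{ssy} T.~Shirakawa, K.~Seki, S.~Yunoki, \textit{Discretized quantum adiabatic process for free fermions and comparison with the imaginary-time evolution}, arXiv:2008.07168.

\bibitem{jiang} E.~Jiang, \textit{Preparation of $L$-qubit TFIM ground states can be done in $L/2$ layers of VQCS}, arXiv:2612.25459.

\bibitem{post} A.~Postnikov, \textit{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{gp} P.~Galashin, P.~Pylyavskyy, \textit{Ising model and the positive orthogonal Grassmannian}, arXiv:1807.03282.

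\bibitem{gal} P.~Galashin, \textit{A formula for boundary correlations of the critical Ising model}, arXiv:2010.13345.

\bibitem{perk} J.~H.~H.~Perk, H.~W.~Capel, \textit{Time-dependent $xx$-correlation functions in the one-dimensional $XY$-model}, Physica A \textbf{89} (1977), 265--303.

\bibitem{mac} I.~G.~Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995, Chapter~I.

\bibitem{vw} A.~P.~Veselov, R.~Willox, \textit{Burchnall--Chaundy polynomials and the Laurent phenomenon}, arXiv:1407.7394.

\bibitem{gant} F.~R.~Gantmacher, \textit{The Theory of Matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{idk} D.~Ingerman, V.~Druskin, L.~Knizhnerman, \textit{Optimal finite difference grids and rational approximations of the square root.~I. Elliptic problems}, Comm. Pure Appl. Math. \textbf{53} (2000), 1039--1066.

\bibitem{bb} R.~Balian, E.~Br\'ezin, \textit{Nonunitary Bogoliubov transformations and extension of Wick's theorem}, Nuovo Cimento B \textbf{64} (1969), 37--55.

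\bibitem{pes} I.~Peschel, \textit{Calculation of reduced density matrices from correlation functions}, J. Phys. A \textbf{36} (2003), L205--L208.

\bibitem{mel} P.~Melotti, \textit{The free-fermion eight-vertex model: couplings, bipartite dimers and $Z$-invariance}, arXiv:1811.02026.

\end{thebibliography}

\end{document}
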